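\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ut}{\underline{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pit}{\widetilde{\pi}}

\begin{document}

\title[The class number formula in Tate algebras]{A short proof of the class
number formula\\ for $L$-series values in Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angl\`es, Pellarin and Tavares Ribeiro, together with Demeslay, established a
class number formula for Drinfeld modules of rank one over Tate algebras. We
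prove it by computing in two ways the characteristic polynomial of an explicit
finite matrix. Symmetric polynomials lead to the $L$-series value, and a
companion matrix leads to the class module and the regulator. We quote no trace
formula and use no nuclear operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be the field with $q$ elements, let $A=k[\theta]$, $K=k(\theta)$ and
$K_\infty=k((\theta^{-1}))$, and let $A_+$ be the set of monic elements of $A$.
Carlitz \cite{CAR} discovered that his exponential function sends
$\sum_{a\in A_+}a^{-1}$ to $1$. Taelman \cite{TAE2} explained this identity by a
class number formula: the $L$-value of a Drinfeld module is a regulator times the
characteristic polynomial of a finite class module. Angl\`es, Pellarin and
Tavares Ribeiro \cite{APT} extended the formula to the $L$-series in several
variables that originate in \cite{PEL}. This extension is the central theorem of
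their paper, and our purpose is to give a simpler proof of it.

\subsection{Drinfeld modules over Tate algebras}
Let $\ut=(t_1,\ldots,t_s)$ be indeterminates. The Tate algebra over $K_\infty$
in these variables is $\TT_s(K_\infty)=k[\ut]((\theta^{-1}))$. Let $\tau$ act on
it by the substitution $\theta\mapsto\theta^q$. A non-zero \emph{parameter}
$\alpha\in A[\ut]$ determines a Drinfeld module $\phi$ of rank one, with
$\phi_\theta=\theta+\alpha\tau$ and exponential function $\exp_\phi$. Its
\emph{$L$-series value}, \emph{unit module} and \emph{class module} are
\begin{gather*}
L(1,\phi)=\sum_{a\in A_+}\frac{\operatorname{Res}_\theta(a,\alpha)}{a},\qquad
U_\phi=\{f\in\TT_s(K_\infty);\ \exp_\phi(f)\in A[\ut]\},\\
H_\phi=\frac{\TT_s(K_\infty)}{A[\ut]+\exp_\phi(\TT_s(K_\infty))},
\end{gather*}
where $\theta$ acts on $H_\phi$ through $\phi_\theta$.

\subsection{The main result}
Put $\cR=k(\ut)[\theta]$, $\cU_\phi=k(\ut)U_\phi$ and
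$\cH_\phi=k(\ut)\otimes_{k[\ut]}H_\phi$. Write $[\cH_\phi]_\cR$ for the monic
generator of the Fitting ideal of $\cH_\phi$, and $[\cR:\cU_\phi]_\cR$ for the
monic generator of $\cU_\phi$. We prove \cite[Theorem 5.11]{APT}, which reads as
follows (Theorem \ref{cnf}):

\medskip
{\em For every parameter $\alpha\in A[\ut]\setminus\{0\}$,
$$L(1,\phi)=[\cH_\phi]_\cR\,[\cR:\cU_\phi]_\cR.$$}

Expand $\alpha=\sum_i\alpha_i\theta^i$, and let $\Phi_n$ be the $n\times n$
matrix obtained from $(\alpha_{qj-i})_{i,j}$ by adding $1$ to each entry just
above the diagonal. It is the truncation of $\phi_\theta$ to the span of
$\theta^{-1},\ldots,\theta^{-n}$. We show that each side of the formula equals
$$\lim_{n\to\infty}\theta^{-n}\det(\theta-\Phi_n).$$
For the left-hand side (\S\ref{Lvalues}) we compute one trace in two bases of the
alternating polynomials. For the right-hand side (\S\ref{sectioncnf}) we observe
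that $\Phi_n$ is similar to a block triangular matrix with two diagonal blocks.
One block is the action of $\theta$ on the class module. The other is a companion
matrix, whose last row converges to the sequence of coefficients of the
regulator, up to sign and order.

The proof in \cite{APT} is contained in an appendix by Demeslay, which adapts
three parts of \cite{TAE2}: determinants of nuclear operators, a trace formula
proved by localization, and a volume formula for maps infinitely tangent to the
identity. The two computations above replace all three. The only result that we
quote in the proof is that the Schur polynomials form a basis of the symmetric
polynomials. Later proofs, and the ideas that we borrow, are discussed in
\S\ref{link}.

The proof is complete at the end of \S\ref{sectioncnf}. In \S\ref{consequences}
we recover from it the three principal applications given in \cite{APT}.

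\section{Notation and background}\label{background}

It costs nothing to replace $k[\ut]$ by an arbitrary commutative $k$-algebra $B$.
We use the following notation.
\begin{itemize}
\item $A_{+,d}$: the set of monic polynomials of degree $d$ in $A$.
\item $\cR=B[\theta]$ and $\cK=B((\theta^{-1}))$.
\item $\mm^n=\theta^{-n}B[[\theta^{-1}]]$ for $n\in\ZZ$, and $\mm=\mm^1$. Thus
$\cK=\cR\oplus\mm$.
\item $c_i(f)$: the coefficient of $\theta^{-i}$ in $f\in\cK$. We call $f$
\emph{monic} if its leading coefficient is $1$.
\item $V_n=\cK/(\cR+\mm^{n+1})$ for $n\geq0$: a free $B$-module with basis
$\theta^{-1},\ldots,\theta^{-n}$.
\item $\tau$: the continuous $B$-algebra endomorphism of $\cK$ with
$\tau(\theta)=\theta^q$.
\item $\alpha\in\cR$: the parameter; $r\geq0$: an integer with
$\deg_\theta\alpha\leq r$; and $\phi_\theta=\theta+\alpha\tau$.
\item $\beta_i$: the coefficient of degree $i$ of a polynomial $\beta$ over $B$,
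with $\beta_i=0$ for $i<0$.
\item $\rho_\beta(a)=\operatorname{Res}(a,\beta)=\prod_{a(\zeta)=0}\beta(\zeta)\in B$
for $a\in A_+$, roots being counted with multiplicity.
\end{itemize}
We set $L(1,\phi)=\sum_{a\in A_+}\rho_\alpha(a)a^{-1}\in1+\mm$. Suppose that $B$
is a field and that $M$ is an $\cR$-module of finite dimension over $B$. The
monic generator $[M]_\cR$ of its Fitting ideal is then the characteristic
polynomial of the action of $\theta$ on $M$, evaluated at $\theta$.

\subsection{The exponential function}
Let $D_0=1$ and $D_i=(\theta^{q^i}-\theta)D_{i-1}^q$. For $f\in\cK$, one defines
$\exp_\phi(f)=\sum_{i\geq0}y_i$ with $y_i=D_i^{-1}(\alpha\tau)^i(f)$.
Equivalently,
\begin{equation}\label{recursion}
y_0=f,\qquad(\theta^{q^i}-\theta)y_i=\alpha\tau(y_{i-1})\quad(i\geq1).
\end{equation}
The series converges, because $f\in\mm^n$ implies $y_i\in\mm^{q^i(n+i-r)}$. The
map $\exp_\phi$ is $B$-linear, and \eqref{recursion} gives
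$\exp_\phi(\theta f)=\phi_\theta(\exp_\phi(f))$.

\begin{lemma}\label{lemmaexp}
Let $n$ be an integer with $(q-1)n>r-q$. For all $f\in\mm^n$ we have
$$\exp_\phi(f)-f\in\mm^{q(n+1)-r}\subset\mm^{n+1}.$$
Moreover, $\exp_\phi$ maps $\mm^n$ bijectively onto itself.
\end{lemma}

\begin{proof}
By \eqref{recursion}, $y_{i-1}\in\mm^n$ implies
$y_i\in\mm^{qn-r+q}\subset\mm^{n+1}$, and the first assertion follows by
induction on $i$. It also applies to all larger $n$. Hence
$\sum_{j\geq0}(1-\exp_\phi)^j$ converges on $\mm^n$ to an inverse of $\exp_\phi$.
\end{proof}

\subsection{Class and unit modules}
Set $U_\phi=\{f\in\cK;\ \exp_\phi(f)\in\cR\}$ and
$H_\phi=\cK/(\cR+\exp_\phi(\cK))$. These are $\cR$-modules, $\theta$ acting by
multiplication on the first and through $\phi_\theta$ on the second. For
$n\geq r$, the exponential is bijective on $\mm^{n+1}$, and
$\mm^{n+1}\cap\cR=\{0\}$. This gives an exact sequence of $B$-modules
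\begin{equation}\label{exact}
0\longrightarrow U_\phi\longrightarrow\cK/\mm^{n+1}
\xrightarrow{\ \exp_\phi\ }V_n\longrightarrow H_\phi\longrightarrow0
\qquad(n\geq r).
\end{equation}

\begin{lemma}\label{lemmamodules}
\begin{enumerate}
\item Let $B'$ be a commutative $B$-algebra, and let $\phi'$ have as parameter
the image of $\alpha$ in $B'[\theta]$. The natural map
$B'\otimes_BH_\phi\to H_{\phi'}$ is an isomorphism. If $B'$ is flat over $B$, so
is $B'\otimes_BU_\phi\to U_{\phi'}$.
\item If $B$ is a field, then $H_\phi$ has finite dimension, and $U_\phi=u\cR$
for a unique monic $u\in\cK$. The leading term of $u$ is $\theta^{-\delta}$ with
$\delta\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The two middle terms of \eqref{exact} are free, with bases made of powers of
$\theta$. The matrix of $\exp_{\phi'}$ in these bases is the image of that of
$\exp_\phi$. Cokernels commute with all base changes, and kernels with flat ones.

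(2). Take $n=r$ in \eqref{exact}. The dimension of $V_r$ is finite and that of
$\cK/\mm^{r+1}$ is infinite, so $\dim H_\phi<\infty$ and $U_\phi\neq\{0\}$. As
$U_\phi\cap\mm^{r+1}=\{0\}$, there is a monic $u=\theta^{-\delta}+\cdots$ in
$U_\phi$ with $\delta$ maximal, and $\delta\leq r$. Then
$\cK=u\cR\oplus\mm^{\delta+1}$ and $U_\phi\cap\mm^{\delta+1}=\{0\}$, whence
$U_\phi=u\cR$.
\end{proof}

The element $u$ is the \emph{regulator} $[\cR:U_\phi]_\cR$.

\subsection{The matrices $\Phi_n$}
For a polynomial $\beta$, put $M_n(\beta)=(\beta_{qj-i})_{1\leq i,j\leq n}$,
where $i$ is the row index. Let $S$ be the $n\times n$ matrix with entries $1$ in
the positions $(i,i+1)$ and $0$ elsewhere. We define
$$\Phi_n=S+M_n(\alpha),\qquad Q_n=\det(\theta-\Phi_n)\in\cR.$$
Since $\phi_\theta(\theta^{-j})=\theta^{1-j}+\sum_i\alpha_{qj-i}\theta^{-i}$, we
may view $\Phi_n$ as the endomorphism of $V_n$ sending $\theta^{-j}$ to the class
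of $\phi_\theta(\theta^{-j})$, for $1\leq j\leq n$.

\section{$L$-series values as limits of determinants}\label{Lvalues}

\subsection{Sums of resultants}

\begin{lemma}\label{resultants}
Let $\beta\in B[x]$ have degree at most $n$. For each $d\geq0$, the sum of the
principal $d\times d$ minors of $M_n(\beta)$ is
$(-1)^d\sum_{a\in A_{+,d}}\rho_\beta(a)$. Consequently,
$$\sum_{d\geq0}\ \sum_{a\in A_{+,d}}\rho_\beta(a)=\det(1-M_n(\beta)).$$
\end{lemma}

\begin{proof}
We may assume that $d\geq1$. Let $\sigma_1,\ldots,\sigma_d$ be the elementary
symmetric polynomials in $x_1,\ldots,x_d$. We use multi-index notation, with
$\mathbf{1}=(1,\ldots,1)$. For $J=(j_1>\cdots>j_d\geq1)$, put
$\Delta_J=\det(x_\mu^{j_\nu})_{\mu,\nu}$, and let $\Delta=\Delta_{(d,\ldots,1)}$.
The quotients $\Delta_J/\Delta$ are the Schur polynomials, which form a
$\ZZ$-basis of the ring $\ZZ[\sigma_1,\ldots,\sigma_d]$ of symmetric polynomials
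\cite[I.3]{MAC}. Thus the $B$-module $E=\Delta\cdot B[\sigma_1,\ldots,\sigma_d]$
has the two homogeneous bases
$$(\Delta_J)_J\qquad\text{and}\qquad(\Delta\sigma^l)_{l\in\NN^d}.$$

Let $\psi$ be the $B$-linear map which sends a monomial $x^m$ to $x^{m/q}$ if
$q$ divides all the entries of $m$, and to $0$ otherwise. It preserves $E$,
because $\psi(\Delta_J)$ is $\Delta_{J/q}$ or $0$. We claim that, for
$l\in\NN^d$ and $m\in\{0,\ldots,q-1\}^d$,
\begin{equation}\label{psi}
\psi(\Delta\sigma^{ql+m})=
\begin{cases}
\Delta\sigma^l&\text{if }m=(q-1)\mathbf{1},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
As $\sigma_i^q=\sigma_i(x_1^q,\ldots,x_d^q)$ over $k$, the left-hand side is
$\sigma^l\psi(\Delta\sigma^m)$, so we may take $l=0$. The homogeneous polynomials
$\Delta$ and $\sigma_1\cdots\sigma_d$ have the same lexicographic leading term
$x_1^dx_2^{d-1}\cdots x_d$. If $m\neq(q-1)\mathbf{1}$, then
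$\deg(\Delta\sigma^m)<q\deg\Delta$. So $\psi(\Delta\sigma^m)$ is an element of
$E$ of degree less than $\deg\Delta$, and it vanishes. If $m=(q-1)\mathbf{1}$,
the same count shows that $\psi(\Delta\sigma^m)\in B\Delta$. The factor is $1$,
because $\Delta\sigma^m$ has leading term $(x_1^d\cdots x_d)^q$. This proves
\eqref{psi}.

Now write $f=\beta(x_1)\cdots\beta(x_d)=\sum_mf_m\sigma^m$ with $f_m\in B$, and
consider the endomorphism $T(g)=\psi(fg)$ of $E$. We add up its diagonal entries
in each basis.

The coefficient of $\Delta_J$ in $T(\Delta_J)$ is the coefficient of $x^{qJ}$ in
$f\Delta_J=\det(\beta(x_\mu)x_\mu^{j_\nu})$, namely
$\det(\beta_{qj_\mu-j_\nu})$. If $j_1>n$, the first row of this determinant is
zero. The remaining $J$ give the principal $d\times d$ minors of $M_n(\beta)$.

By \eqref{psi}, the coefficient of $\Delta\sigma^l$ in $T(\Delta\sigma^l)$ is
$f_{(q-1)(l+\mathbf{1})}$. Recall that $\sum_{c\in k}c^i$ is $-1$ if $i$ is a
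positive multiple of $q-1$, and $0$ for all other $i\geq0$. Hence
$$\sum_{l\in\NN^d}f_{(q-1)(l+\mathbf{1})}
=(-1)^d\sum_{c\in k^d}\sum_mf_mc^m
=(-1)^d\sum_{a\in A_{+,d}}\rho_\beta(a),$$
where $c$ corresponds to $a=\theta^d-c_1\theta^{d-1}+\cdots+(-1)^dc_d$.

Both sums have finitely many non-zero terms. For $N\geq\deg f$, the map $T$
preserves the free module of finite rank $\{g\in E;\ \deg g\leq N\}$. For $N$
large, both sums are its trace on that module, so they are equal.
\end{proof}

\subsection{The first computation of $Q_n$}

\begin{proposition}\label{first}
If $N\geq1$ and $n\geq r+2N$, then
$\theta^{-n}Q_n\equiv L(1,\phi)\pmod{\mm^N}$.
\end{proposition}

\begin{proof}
We compute in the $k$-algebra $B'=B[[\theta^{-1}]]/\mm^N$. Let $\epsilon$ be the
class of $\theta^{-1}$, so that $\epsilon^N=0$. The polynomial
$$\beta(x)=\frac{\epsilon\,\alpha(x)}{1-\epsilon x}
=\sum_{l=0}^{N-1}\epsilon^{l+1}x^l\alpha(x)\in B'[x]$$
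has degree at most $n_0=r+N$. For $a\in A_{+,d}$, the element
$$\rho_\beta(a)=\epsilon^d\rho_\alpha(a)\prod_{a(\zeta)=0}(1-\epsilon\zeta)^{-1}$$
is the class of $\rho_\alpha(a)/a$. By Lemma \ref{resultants} over $B'$, the
class of $L(1,\phi)$ is therefore $\det(1-M_{n_0}(\beta))$.

On the other hand, $\det(1-\epsilon S)=1$. So the class of $\theta^{-n}Q_n$ is
$\det(1-G)$, where
$$G=\epsilon(1-\epsilon S)^{-1}M_n(\alpha),\qquad
G_{ij}=\sum_{l=0}^{n-i}\epsilon^{l+1}\alpha_{qj-i-l}.$$
If $i\leq n_0$, then $n-i\geq N$ and $G_{ij}=\beta_{qj-i}$. If $j>n_0$ and
$i\leq j$, then $qj-i-l>r$ for all $l<N$, and $G_{ij}=0$. Thus $1-G$ is block
lower triangular, and its diagonal blocks are $1-M_{n_0}(\beta)$ and a
unitriangular matrix.
\end{proof}

\section{The class number formula}\label{sectioncnf}

\subsection{The second computation of $Q_n$}

\begin{proposition}\label{second}
Let $B$ be a field and let $u$ be the monic generator of $U_\phi$. Then
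$\theta^{-n}Q_n$ tends to $[H_\phi]_\cR\,u$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $n>r$, and write $\overline f$ for the class of $f$ in $V_n$. We have
\begin{equation}\label{defect}
\Phi_n(\overline f)=\overline{\phi_\theta(f)}-c_{n+1}(f)\,\overline{\theta^{-n}}
\qquad(f\in\cK).
\end{equation}
Indeed, this holds by definition for $f=\theta^{-1},\ldots,\theta^{-n}$. Both
sides vanish on $\cR$. They also vanish on $\mm^{n+1}$, since
$\alpha\tau(\mm^{n+1})\subset\mm^{n+1}$.

Let $\theta^{-\delta}$ be the leading term of $u$, and put $m=n-\delta\geq1$. Let
$W\subset V_n$ be the image of $\exp_\phi$. By \eqref{exact}, we have
$V_n/W=H_\phi$ and $W\cong\cK/(u\cR+u\mm^{m+1})$. So if we set
$$w_j=\overline{\exp_\phi(u\theta^{-j})},\qquad
\gamma_j=c_{n+1}\bigl(\exp_\phi(u\theta^{-j})\bigr),$$
then $w_1,\ldots,w_m$ is a basis of $W$. Moreover $w_0=0$ because $u\in U_\phi$,
and $w_m=\overline{\theta^{-n}}$ by Lemma \ref{lemmaexp}. Now \eqref{defect} and
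the functional equation of $\exp_\phi$ give
$$\Phi_n(w_j)=w_{j-1}-\gamma_jw_m\qquad(1\leq j\leq m).$$
Thus $\Phi_n$ preserves $W$ and acts on it by a companion matrix. By
\eqref{defect} again, it induces $\phi_\theta$ on $V_n/W=H_\phi$. Therefore
$Q_n=[H_\phi]_\cR\,(\theta^m+\sum_{j=1}^m\gamma_j\theta^{j-1})$. With $i=n+1-j$,
this reads
$$\theta^{-n}Q_n=[H_\phi]_\cR\Bigl(\theta^{-\delta}+\sum_{i=\delta+1}^{n}
c_{n+1}\bigl(\exp_\phi(u\theta^{i-n-1})\bigr)\,\theta^{-i}\Bigr).$$

Fix $i>\delta$ and let $f=u\theta^{i-n-1}$. For $n$ large, Lemma \ref{lemmaexp}
gives
$$\exp_\phi(f)-f\in\mm^{q(n+2+\delta-i)-r}\subset\mm^{n+2}.$$
The coefficient of $\theta^{-i}$ in the sum above is then $c_{n+1}(f)=c_i(u)$.
Hence the factor in parentheses tends to $u$.
\end{proof}

\subsection{The formula}

\begin{theorem}[The class number formula]\label{cnf}
\begin{enumerate}
\item For every field $B$ containing $k$ and every $\alpha\in\cR=B[\theta]$,
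$$L(1,\phi)=[H_\phi]_\cR\,[\cR:U_\phi]_\cR.$$
\item Let $\alpha\in A[\ut]$, and let $H_\phi$ and $U_\phi$ be formed over
$\TT_s(K_\infty)$. Then $\cH_\phi$ has finite dimension over $k(\ut)$, the module
$\cU_\phi$ is free of rank one over $\cR=k(\ut)[\theta]$, and
$$L(1,\phi)=[\cH_\phi]_\cR\,[\cR:\cU_\phi]_\cR.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{first} and \ref{second} give (1). The map $k[\ut]\to k(\ut)$ is
flat. By Lemma \ref{lemmamodules}, $\cH_\phi$ and $\cU_\phi$ are therefore the
class and unit modules over the field $k(\ut)$, and (2) follows.
\end{proof}

\begin{corollary}\label{unit}
If $\alpha\in A[\ut]$, then $\exp_\phi(L(1,\phi))\in A[\ut]$.
\end{corollary}

\begin{proof}
Since $L(1,\phi)\in\cU_\phi\cap\TT_s(K_\infty)$, its exponential lies in
$k(\ut)[\theta]\cap\TT_s(K_\infty)=A[\ut]$.
\end{proof}

\subsection{Local factors}
The appendix of \cite{APT} states the formula for $\alpha\in k(\ut)[\theta]$,
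with the product $\prod_PP/[\phi(\cR/P\cR)]_\cR$ over the monic irreducible
$P\in A$ as left-hand side. Here $\phi(\cR/P\cR)$ is $\cR/P\cR$ with $\theta$
acting through $\phi_\theta$. This version also follows from Theorem
\ref{cnf}(1), by the argument of \cite[Proposition 1]{TAE2}. After a finite
extension of the field $B$, we can identify $\cR/P\cR$ with the functions on the
roots of $P$, and then
$$(\phi_\theta f)(\zeta)=\zeta f(\zeta)+\alpha(\zeta)f(\zeta^q).$$
As $\zeta\mapsto\zeta^q$ permutes the roots cyclically, the characteristic
polynomial of this map is $P-\rho_\alpha(P)$. Since $\rho_\alpha$ is
multiplicative, the product equals $L(1,\phi)$.

\section{Consequences}\label{consequences}

The results of this section, and the ideas by which they are deduced from the
class number formula, are those of \cite[\S\S7--9]{APT}. We include the
deductions to show that they need no other statement from that paper. Let $C$ be
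the Carlitz module, of parameter $1$, and let $C_s$ be the module of parameter
$(t_1-\theta)\cdots(t_s-\theta)$. On algebraic extensions of $K_\infty$, the
operator $\tau$ is the $q$-th power map.

\subsection{The torsion case}
Fix $\lambda$ with $\lambda^{q-1}=-\theta$. The Carlitz period
$$\pit=\theta\lambda\prod_{i\geq1}(1-\theta^{1-q^i})^{-1}$$
satisfies $\exp_C(\pit)=0$; see \cite[Chapter 3]{GOS} and \cite{AT}. Take
$B=k[\ut]$, and suppose that $-\alpha$ is monic of degree $r\geq1$, with
$r\equiv1\pmod{q-1}$. Set
$$\omega_\alpha=\lambda^r\prod_{i\geq0}\tau^i\bigl((-\theta)^{-r}\alpha\bigr)^{-1},
\qquad\pi_\alpha=(-1)^{\frac{r-1}{q-1}}\frac{\pit}{\omega_\alpha},
\qquad\delta=\frac{r-q}{q-1}.$$
Then $\pi_\alpha$ lies in $\cK$ and has leading term $\theta^{-\delta}$. From
$\tau(\omega_\alpha)=\alpha\omega_\alpha$ we get
$\exp_\phi(f)=\omega_\alpha^{-1}\exp_C(\omega_\alpha f)$, so
$\exp_\phi(\pi_\alpha)=0$. For $\phi=C_s$ we have
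$\omega_\alpha=\omega(t_1)\cdots\omega(t_s)$, where
$\omega(t)=\lambda\prod_{i\geq0}(1-t\theta^{-q^i})^{-1}$ is the function of
Anderson and Thakur \cite{AT}.

\begin{theorem}[{\cite[Proposition 7.2 and Theorem 7.7]{APT}}]\label{torsion}
If $r\geq q$, then $H_\phi$ is free of rank $\delta$ over $k[\ut]$, its Fitting
ideal over $A[\ut]$ has a monic generator $\BB_\phi$, and
\begin{equation}\label{formulaB}
L(1,\phi)=\BB_\phi\,\pi_\alpha.
\end{equation}
In particular, $\exp_\phi(L(1,\phi))=0$.
\end{theorem}

\begin{proof}
We have $\delta\geq0$ and $\cK=\pi_\alpha\cR\oplus\mm^{\delta+1}$. The
exponential kills the first summand, and it is bijective on the second by Lemma
\ref{lemmaexp}. Hence $U_\phi=\pi_\alpha\cR$ and $H_\phi=V_\delta$. As $H_\phi$
is free over $k[\ut]$, its Fitting ideal is generated by the characteristic
polynomial of $\phi_\theta$. Now apply Theorem \ref{cnf}.
\end{proof}

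For $\phi=C_1$, Lemma \ref{lemmaexp} applies with $n=0$. Thus $H_\phi=\{0\}$ and
$\exp_\phi(L(1,\phi))\in\cR\cap(1+\mm)=\{1\}$. By Theorem \ref{cnf},
$\pi_\alpha=(\theta-c)L(1,\phi)$ for some $c\in k(t_1)$. Applying $\exp_\phi$
gives $0=t_1-c$. So \eqref{formulaB} holds with $\BB_{C_1}=(\theta-t_1)^{-1}$,
which is Pellarin's identity \cite{PEL}. We write $\BB_s(\theta,\ut)$ for
$\BB_{C_s}$.

\subsection{Log-algebraicity}
Let $\mathcal{B}$ be the polynomial ring over $K$ in the symbols $\tau^m(X_i)$,
for $m\geq0$ and $1\leq i\leq s$. Let $\tau$ be the ring endomorphism of
$\mathcal{B}$ which raises scalars to the $q$-th power and increases $m$ by one.
It acts on formal series with coefficients in $\mathcal{B}$ by
$\tau(\sum_df_d\tau^d(Z))=\sum_d\tau(f_d)\tau^{d+1}(Z)$. The next statement
refines Anderson's theorem \cite{AND2} for the Carlitz module.

\begin{theorem}[{\cite[Theorem 8.1]{APT}}]
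The series
$$\exp_C\Bigl(\sum_{d\geq0}\ \sum_{a\in A_{+,d}}
\frac{C_a(X_1)\cdots C_a(X_s)}{a}\,\tau^d(Z)\Bigr)$$
is a polynomial over $A$ in the symbols $\tau^m(X_i)$ and $\tau^d(Z)$.
\end{theorem}

\begin{proof}
Take a further variable $z$ and $\alpha=z(t_1-\theta)\cdots(t_s-\theta)$, so that
$\rho_\alpha(a)=z^{\deg a}a(t_1)\cdots a(t_s)$. Each power of $z$ occurs in only
finitely many terms of the sums defining $L(1,\phi)$ and $\exp_\phi(L(1,\phi))$.
We may thus compute them in $K[\ut][[z]]$. On this ring, define a $K$-linear map
$\iota$ term by term:
$$\iota(t_1^{m_1}\cdots t_s^{m_s}z^d)
=C_{\theta^{m_1}}(X_1)\cdots C_{\theta^{m_s}}(X_s)\,\tau^d(Z).$$
The relation
$C_{\theta^{m+1}}(X_i)-\theta C_{\theta^m}(X_i)=\tau(C_{\theta^m}(X_i))$ gives
$\iota\circ(\alpha\tau)=\tau\circ\iota$. So the series in the statement is
$\exp_C(\iota(L(1,\phi)))=\iota(\exp_\phi(L(1,\phi)))$. By Corollary \ref{unit},
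it belongs to $\iota(A[\ut,z])$.
\end{proof}

\subsection{Evaluation at Dirichlet characters}
Let $a\in A_+$ be squarefree, and let $F$ be its splitting field over $k$. For
each prime $P\mid a$, fix a root $\zeta_P$ and put $\vartheta_P(b)=b(\zeta_P)$. A
Dirichlet character of conductor $a$ is a product
$\chi=\prod_{P\mid a}\vartheta_P^{N_P}$ with $1\leq N_P\leq q^{\deg P}-2$. Let
$\underline\zeta=(\zeta_1,\ldots,\zeta_s)$ list each $\zeta_P^{q^j}$ as many
times as the $j$-th digit of $N_P$ in base $q$. Then
$\chi(b)=b(\zeta_1)\cdots b(\zeta_s)$, and $s$ is called the \emph{type} of
$\chi$.

Let $K_a$ be the field generated over $K$ by the $a$-torsion of $C$, and let
$O_a$ be the integral closure of $A$ in $K_a$. Taelman's class module is
$$H_a=\frac{K_a\otimes_KK_\infty}{O_a+\exp_C(K_a\otimes_KK_\infty)},$$
with $A$ acting through $C$. The group
$\operatorname{Gal}(K_a/K)=(A/aA)^\times$ has order prime to $q$, and $e_\chi$
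denotes the idempotent attached to $\chi$. We use two known facts about the
Gauss--Thakur sum $g(\chi)\in O_a\otimes_kF=O_a[F]$. Neither concerns class
modules.
\begin{enumerate}
\item[(a)] The element $g(\chi)$ is a basis of $e_\chi(O_a\otimes_kF)$ over
$F[\theta]$. It satisfies $(\tau\otimes1)g(\chi)=g(\chi)\prod_i(\zeta_i-\theta)$,
and it lies in $F^\times\omega(\zeta_1)\cdots\omega(\zeta_s)$. See \cite{THA},
\cite[Lemma 16]{AP1} and \cite[Theorem 2.9]{AP2}.
\item[(b)] For $i\geq1$ with $i\equiv s\pmod{q-1}$, the generalized
Bernoulli--Carlitz number $\operatorname{BC}_{i,\chi^{-1}}\in F(\theta)$ equals
$\Pi(i)\pit^{-i}g(\chi)\sum_{b\in A_+}\chi(b)b^{-i}$. Here
$\Pi(i)=\prod_jD_j^{i_j}$, the $i_j$ being the digits of $i$ in base $q$. See
\cite[Proposition 17]{AP1}.
\end{enumerate}
The next statement refines Taelman's Herbrand--Ribet theorem \cite{TAE3}.

\begin{theorem}[{\cite[Theorem 9.16]{APT}}]
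Let $\chi$ have conductor $a$ and type $s\geq1$, with $s\equiv1\pmod{q-1}$. Let
$P\mid a$ be a prime of degree $d$, and write $\chi=\vartheta_P^N\widetilde\chi$
with $N=N_P$. If $s=1$, assume that $N\geq2$. Put
$\mathcal{O}=F[[\theta-\zeta_P]]$. Then
$\operatorname{BC}_{q^d-N,\widetilde\chi^{-1}}\in\mathcal{O}$, and
$$e_\chi(H_a\otimes_A\mathcal{O})\neq\{0\}\iff
\operatorname{BC}_{q^d-N,\widetilde\chi^{-1}}\in P\mathcal{O}.$$
\end{theorem}

\begin{proof}
By (a), division by $g(\chi)$ identifies $e_\chi(H_a\otimes_kF)$ with the class
module over $F$ of parameter $\prod_i(\zeta_i-\theta)$. By Lemma
\ref{lemmamodules}(1), this is the specialization of $H_{C_s}$ at
$\ut=\underline\zeta$. For $s\geq q$, Theorem \ref{torsion} then shows that
$$e_\chi(H_a\otimes_A\mathcal{O})\neq\{0\}\iff\BB_s(\zeta_P,\underline\zeta)=0.$$
For $s=1$, the right-hand side makes sense because $N\geq2$ forces
$\zeta_1\neq\zeta_P$, and both conditions are false.

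Put $\xi_i=\theta^{q^j}$ if $\zeta_i=\zeta_P^{q^j}$ with $0\leq j<d$, and
$\xi_i=\zeta_i$ if $P(\zeta_i)\neq0$. Applying $\tau^d$ to \eqref{formulaB} gives
$$\BB_s(\theta^{q^d},\ut)=\pm\pit^{-q^d}\prod_{i=1}^s(\tau^d\omega)(t_i)
\sum_{b\in A_+}\frac{b(t_1)\cdots b(t_s)}{b^{q^d}}.$$
Since $N<q^d$, all these series converge on the polydisc
$|t_i|\leq\max(1,|\xi_i|)$, and we can evaluate at $\ut=\underline\xi$. The
left-hand side becomes an element of $\mathcal{O}$ congruent to
$\BB_s(\zeta_P,\underline\zeta)$ modulo $P$. The sum becomes
$\sum_b\widetilde\chi(b)b^{N-q^d}$. From $\tau\omega=(t-\theta)\omega$ and
$(\tau\omega)(\theta)=-\pit$, we obtain
$$(\tau^d\omega)(\theta^{q^j})
=\Bigl(-\pit\prod_{m=1}^{d-j-1}(\theta-\theta^{q^m})\Bigr)^{q^j},\qquad
(\tau^d\omega)(\zeta_i)=\omega(\zeta_i)\prod_{m=0}^{d-1}(\zeta_i-\theta^{q^m}).$$
The first product over $m$ is a unit of $\mathcal{O}$. So is the second when
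$P(\zeta_i)\neq0$, and so is $\Pi(q^d-N)$. The type of $\widetilde\chi$ is
congruent to $s-N$, hence to $q^d-N$, modulo $q-1$. Thus (a) and (b), applied to
$\widetilde\chi$, yield
$$\BB_s(\theta^{q^d},\underline\xi)\in
\mathcal{O}^\times\cdot\operatorname{BC}_{q^d-N,\widetilde\chi^{-1}},$$
which proves both assertions.
\end{proof}

\section{Link with other proofs}\label{link}

\subsection{Borrowed ideas}
The closest earlier work is Taelman's \cite{TAE2}, with its adaptation by
Demeslay in \cite{APT} and \cite{DEM}. The plan of comparing both sides with a
determinant attached to $\phi_\theta$ on $\cK/\cR$ is Taelman's, and the
arguments of \S\ref{background} are standard since \cite{TAE1}.

As a statement, Lemma \ref{resultants} is the case of rank one on the affine line
of Anderson's trace formula \cite{AND3}. Grishkov and Logachev \cite{GL} derive
such explicit determinants, for twisted Carlitz modules, from a Lefschetz trace
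formula. The use of symmetric powers to pass from traces to $L$-functions goes
back to Deligne \cite{DEL}; see also \cite{TAE4}. The operator $\psi$ and its
trace on monomials come from Dwork \cite{DWO}, and \eqref{psi} expresses that the
Cartier operator does not depend on the choice of coordinates. The elements
$\exp_\phi(u\theta^{-j})$ are the coefficients of the generating function that
Anderson \cite{AND1} attaches to $u$.

\subsection{What is simplified}
The symmetric powers of the affine line are affine spaces, so the trace formula
that we need reduces to a change of basis among alternating polynomials. Further,
truncating $\phi_\theta$ creates an error of rank one, given by \eqref{defect},
which lies in the image of the exponential. The class module therefore splits off
exactly at each level $n>r$. This replaces the determinant calculus and the volume
computation of \cite[\S\S2 and 4]{TAE2}. We have not met this factorization of
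$Q_n$ in the literature.

\subsection{Other approaches}
Fang \cite{FAN} and Mornev \cite{MOR} prove class formulas with shtukas.
Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} use Stark units and a
deformation variable. Caruso, Gazda and Lucas \cite{CGL} recently streamlined and
extended that method, through a study of the unit module which relies on the
Quillen--Suslin theorem. These works, like \cite{TAE2} and \cite{DEM}, cover
modules of higher rank or dimension. Our \S\ref{Lvalues} is specific to rank one
over $B[\theta]$, which is the setting of \cite{APT}. Finally, Corollary
\ref{unit} has a direct proof in \cite{APT2}, along the lines of \cite{AND2}.
That argument shows that $L(1,\phi)$ is a unit, without relating its index to the
class module.

\end{document}
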